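\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\hv}{\mathbf{h}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Exact low-lying excitations of random-field Ising systems from two ground-state calculations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an exact algorithm for the $k$ lowest states of the Gaussian random-field Ising model with $N$ spins. If one ground-state calculation takes time $T(N)$, its average running time is $(2+o(1))\,T(N)+O(N+k)$ for all $k\le\exp(N^{1/13})$. This is proved for every graph of bounded degree and every disorder strength, the critical one included. The algorithm of Zumsande, Alava and Hartmann uses $O(N)$ maximum flows for the first excited state, and the fastest general methods use polylogarithmically many for each state listed. Our analysis also shows that, with probability tending to one, the spectrum below any energy $o(N^{-1/2})$ is exactly that of non-interacting two-level systems. The first excited state has an average energy of order $1/N$ and a bounded average volume at every disorder strength.
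\end{abstract}

\section{Introduction}
\label{s:intro}

At low temperature, a magnet with quenched disorder is governed by the states just above its ground state \cite{Young}. These may differ from the ground state in many spins, so that no local search is guaranteed to find them. The random-field Ising model (RFIM) is one of the few models in which they can be calculated exactly.

A sample consists of spins $s_i=\pm1$ on the sites $V=\{1,\dots,N\}$ of a graph in which each site has at most $\Delta$ neighbours. The main example is the hypercubic lattice with $N=L^d$ and $\Delta=2d$. The Hamiltonian is
\begin{equation}
H(s)=-\sum_{\langle ij\rangle}J_{ij}s_is_j-\sum_i h_is_i ,\qquad 0\le J_{ij}\le J .
\end{equation}
The couplings are fixed. The fields $\hv=(h_i)$ are independent Gaussians with standard deviation $h>0$ and means $a_i$, where $|a_i|\le a$. The means allow for a uniform field or for fixed boundary spins.

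With uniform couplings and zero means, the model has no ordered phase in two dimensions \cite{AW} and orders at weak disorder in three \cite{BK}. Simulations place the three-dimensional transition at $h_c\approx2.27J$ \cite{MF}. In any dimension, a ground state is a minimum cut of a network and follows from one maximum flow \cite{PR}.

Excited states have been much more expensive. Frontera and Vives \cite{FV} proposed an algorithm for the first excited state (FES), which Zumsande, Alava and Hartmann \cite{ZAH} corrected and applied to lattices up to $20^3$. It uses $O(N)$ maximum flows. The same cost per state is achieved by Lawler's general ranking procedure \cite{Lawler}; see \cite{HQ,VY,YWS} for the enumeration of cuts. Baswana, Bhanja and Roy \cite{BBR} reduced the second minimum cut to one maximum flow and the directed global minimum cut problem. Fleischmann, Li, Saranurak and Wang \cite{FLSW} recently solved the latter, with high probability, by maximum flows of total size $N\,\mathrm{polylog}\,N$ on bounded-degree graphs. This gives the FES in time $N^{1+o(1)}$ for polynomially bounded integer data. Together with the binary partition of \cite{HQ}, it gives $k$ states in time $kN^{1+o(1)}$. To our knowledge these are the best bounds available, also for Gaussian fields.

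Here we show that, on average, two full-size ground-state calculations suffice, both for the FES and for a stretched-exponential number of further states. We use two known devices. One is the $\epsilon$-coupling perturbation \cite{PY}, which was applied to the RFIM in \cite{ZH} to generate some low-lying states. The other is the ``shrink-wrapping'' recursion of Quanrud \cite{Quanrud} (see also \cite{Mosenzon}). In \cite{Quanrud} the network is first modified to force the subproblems to shrink, and the result is then only approximate. We prove that Gaussian fields make them shrink without any modification. We also prove that the low-lying states are built from a small number of rigid blocks, which almost never touch.

Section~\ref{s:algo} describes the algorithm and shows that it is exact. Section~\ref{s:results} states the running time and the properties of the excitations, which are derived in Sec.~\ref{s:proofs}. We close with a discussion.

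\section{Algorithm}
\label{s:algo}

We treat the ground-state solver as a black box. It receives a subsystem of $n$ spins with arbitrary fields, all other spins being fixed, and returns a ground state in time at most $T(n)$. We assume that $n\le T(n)$, that $T(n)/n$ is nondecreasing, and that $T(N)=O(N^3)$, as provided for instance by \cite{Karzanov}. Arithmetic operations have unit cost; rounded fields are treated in Sec.~\ref{s:round}. Nothing in the present section requires the fields to be random or the energies to be distinct.

Let $s^0$ be a ground state, and let $V_+$ and $V_-$ be the sets of its up and down spins, which we call the two \emph{domains}. We identify a state with the set $A$ of spins reversed relative to $s^0$, and write $E(A)\ge0$ for its excitation energy. The ground state $A=\emptyset$ counts as the first of the $k$ states, so the FES corresponds to $k=2$.

Checking each bond shows that the sitewise minimum and maximum of two configurations satisfy
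\begin{equation}
H(s\wedge s')+H(s\vee s')\le H(s)+H(s') .
\label{eq:sub}
\end{equation}
This has two consequences, the second obtained with $s'=s^0$:
\begin{align}
E(A\cap B)+E(A\cup B)&\le E(A)+E(B) &&\text{for $A,B$ in one domain,}\label{eq:sub1}\\
E(A\cap V_+)+E(A\cap V_-)&\le E(A) &&\text{for all $A$.}\label{eq:sub2}
\end{align}

\paragraph{Step 1: a threshold.}
Choose greedily a maximal set $X$ of sites at mutual distance at least three. Then $|X|\ge N/(\Delta^2+1)$. Let $m=\lceil\log_2k\rceil$; we assume $m\le|X|$, which holds for large $N$ in the range of $k$ considered. Let $\delta$ be the sum of the $m$ smallest single-spin energies $E(\{i\})$, $i\in X$. Let $\tau$ be the smallest number of the form $2^jJ/N$, $j=0,1,\dots$, that exceeds $\delta$.

We call a set $A$ \emph{low} if $E(A)<\tau$. The $m$ chosen spins are not adjacent, so their energies add, and there are at least $2^m\ge k$ low sets. It is therefore enough to search among the low sets.

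\paragraph{Step 2: the soft sites.}
A site is \emph{soft} if it belongs to a low set. For a set $W$ inside one domain and a set of sites $I$, let $Z\subseteq W$ minimize
\begin{equation}
F_I(A)=E(A)-\tau\,|A\cap I| \qquad (A\subseteq W).
\end{equation}
This is one call of the solver on $W$, with $h_i$ replaced by $h_i-\tau s_i^0/2$ for $i\in I$. For $I=V$ it is the $\epsilon$-coupling perturbation.

The set $Z$ need not be the FES. Take two spins joined by $J=1$, with $h_1=-0.7$ and $h_2=1.3$. Then $E(\{1\})=0.6$, $E(\{1,2\})=1.2$ and $E(\{2\})=4.6$. For $\tau=1$ and $I=V$ one finds $Z=\{1,2\}$, whereas the FES is $\{1\}$. However, $Z$ encloses what we are looking for. The following is a form of the uncrossing lemma of \cite{Quanrud}.

\begin{lemma}
\label{l:wrap}
If $B\subseteq W$ is low, then $B\cap I\subseteq Z$ and $E(B\cap Z)\le E(B)$.
\end{lemma}

\begin{proof}
From $F_I(Z)\le F_I(B\cup Z)$ and (\ref{eq:sub1}),
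\[
\tau\,|(B\setminus Z)\cap I|\le E(B\cup Z)-E(Z)\le E(B)-E(B\cap Z).
\]
The left side is a nonnegative multiple of $\tau$, and the right side is less than $\tau$. Both claims follow.
\end{proof}

We start with $I=V$, once with $W=V_+$ and once with $W=V_-$. If $Z\cap I$ is empty, we stop. Otherwise we cut the interval $I$ of site numbers into two halves and repeat for each half, with $W$ replaced by $Z$. When $I=\{i\}$, we declare $i$ soft if $i\in Z$ and $E(Z)<\tau$, and we record $D_i=Z$. Note that the $2N-1$ possible intervals do not depend on the disorder.

Every site declared soft is clearly soft. Conversely, let $i$ be soft and put $\phi_i=\min_{A\ni i}E(A)<\tau$. By (\ref{eq:sub2}) this minimum is attained inside the domain of $i$. By Lemma~\ref{l:wrap}, along the intervals containing $i$ it continues to be attained inside $W$, and $i$ stays in $Z$. At $I=\{i\}$, the minimality of $Z$ then gives $E(Z)=\phi_i$. Thus we find the set $U$ of all soft sites, and $D_i$ is a cheapest excitation containing $i$. For $k=2$ we are finished: the FES is the $D_i$ of lowest energy.

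\paragraph{Step 3: the blocks.}
Two soft sites belong to the same \emph{block} if every low set contains both or neither. Let $b$ be the number of blocks. By (\ref{eq:sub2}), each block lies in one domain.

All low sets are subsets of $U$. To test whether $i$ and $j$ are in the same block, we therefore call the solver twice on $U$, forcing one of the two spins to be reversed and the other not, and compare the energies with $\tau$. Testing each soft site against one representative of each block found so far takes at most $2b|U|$ calls.

We now freeze the spins outside $U$ and merge each block into a single spin. The result is a ferromagnet with $b$ spins, whose states are states of the original sample and include all the low ones. In particular $2^b\ge k$, and its $k$ lowest states are the ones required.

\paragraph{Step 4: the list.}
We say that there is a \emph{contact} if some bond joins two different blocks. Without a contact, the energy of a union of blocks is the sum of their energies.

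In this case we number the blocks by increasing energy and arrange their subsets in the usual binary tree. The root $\emptyset$ has the child $\{1\}$. A subset with largest element $u<b$ has two children, obtained by adding $u+1$ and by replacing $u$ with $u+1$. Each subset occurs once, and energies do not decrease from parent to child. A node stores its energy, its largest element, and a pointer to the subset without that element, which is one of its ancestors. Hence a child can be created in constant time. Frederickson's algorithm \cite{Frederickson} selects the $k$ smallest nodes of such a heap-ordered binary tree in time $O(k)$, whatever the size of the tree.

If there is a contact, we apply Lawler's procedure \cite{Lawler} to the $b$ block spins. For each state it solves at most $b$ ground-state problems with some spins fixed, each in time $O(b^3)$ \cite{Karzanov}. Its priority queue has at most $2^b$ entries. The cost is thus $O(b^4)$ per state.

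In either case the output consists of $s^0$, the blocks, and for each state its energy and a linked list of its reversed blocks. The states are not sorted; sorting them takes a further $O(k\ln k)$ operations. Figure~\ref{fig:alg} collects the steps.

\begin{figure}[t]
\begin{tabbing}
\textbf{procedure} Locate$(I,W)$\\
\quad $Z:=$ a minimizer of $E(A)-\tau|A\cap I|$ over $A\subseteq W$\\
\quad \textbf{if} $Z\cap I=\emptyset$ \textbf{then return}\\
\quad \textbf{if} $I=\{i\}$ \textbf{then}\\
\qquad \textbf{if} $E(Z)<\tau$ \textbf{then} add $i$ to $U$ and set $D_i:=Z$\\
\quad \textbf{else} halve $I$ into $I_1,I_2$; Locate$(I_1,Z)$; Locate$(I_2,Z)$\\[1ex]
\textbf{algorithm} Lowest States$(k)$\\
\quad calculate a ground state $s^0$ and the threshold $\tau$\\
\quad $U:=\emptyset$; Locate$(V,V_+)$; Locate$(V,V_-)$\\
\quad \textbf{if} $k=2$ \textbf{then return} $s^0$ and the $D_i$ of lowest energy\\
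\quad divide $U$ into blocks\\
\quad \textbf{if} there is no contact\\
\qquad \textbf{then return} the $k$ subsets of blocks with the smallest energy sums\\
\qquad \textbf{else return} the $k$ lowest block states, by Lawler's procedure
\end{tabbing}
\caption{The algorithm for the $k$ lowest states.}
\label{fig:alg}
\end{figure}

The ground state and the two initial calls of Step 2 take time at most
\begin{equation}
T(N)+T(|V_+|)+T(|V_-|)\le 2\,T(N).
\label{eq:two}
\end{equation}
For the FES, even the worst sample needs only $O(N)$ further calls, as in \cite{ZAH}. We shall see that on average all the further calls together are negligible.

\section{Results}
\label{s:results}

An overbar denotes the disorder average. The positive constants $C$ and $c$ may change from line to line. They depend only on $\Delta$, $J$, $a$, $h$ and any indicated subscript, and they can be chosen uniformly for $h$ in a compact subinterval of $(0,\infty)$. Throughout, $N$ exceeds a constant of this kind.

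\begin{theorem}
\label{t:time}
Let $2\le k\le\exp(N^{1/13})$. The algorithm returns $k$ lowest states for every realization of the fields. For every $\varepsilon>0$, its average running time is at most
\begin{equation}
\bigl(2+C_\varepsilon N^{-1/2+\varepsilon}\bigr)\,T(N)+C\,(N+k).
\end{equation}
For $k=2$, the subsystems passed to the solver after the calls in (\ref{eq:two}) contain, in total, at most $C\sqrt N\ln^2N$ spins on average.
\end{theorem}

The table compares the cost, in units of one ground-state calculation, with that of the earlier methods.
\begin{center}
\begin{tabular}{lcc}
\hline
method & FES & $k$ states\\
\hline
\cite{ZAH,Lawler} (worst case) & $O(N)$ & $O(kN)$\\
\cite{BBR,FLSW} with \cite{HQ} (worst case, randomized) & $\mathrm{polylog}\,N$ & $k\,\mathrm{polylog}\,N$\\
Theorem~\ref{t:time} (disorder average) & $2+o(1)$ & $2+o(1)$\\
\hline
\end{tabular}
\end{center}
The last row comes with $O(N+k)$ elementary operations, the order needed to read the input and write the output. With rounded fields and an almost-linear flow algorithm, the average time for $k$ states is $N^{1+o(1)}+O(k)$ (Sec.~\ref{s:round}), in place of $kN^{1+o(1)}$.

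The estimates behind Theorem~\ref{t:time} also describe the excitations themselves. Let $E_1$ be the energy of the FES and $v_1$ its volume, that is, the number of reversed spins.

\begin{theorem}
\label{t:statics}
\leavevmode
\begin{enumerate}
\item[(a)] Fix $\tau>0$. With probability at least $1-8\Delta N\tau^2/h^2$ there are disjoint sets $K_1,\dots,K_b$, no two of them joined by a bond, such that the states of energy below $\tau$ are exactly the unions of these sets whose energies sum to less than $\tau$.
\item[(b)] For $0<t\le J$, $\Prob(E_1<t)\le2Nt/h$ and $\Prob(E_1>t)\le e^{-cNt}$. Moreover $h/(8N)\le\overline{E_1}\le C/N$.
\item[(c)] $\overline{v_1}\le C$.
\end{enumerate}
\end{theorem}

Descriptions by independent two-level systems are familiar; see \cite{ML} for the random-field chain. Part (a) shows that such a description is exact, with probability tending to one, up to energies $o(N^{-1/2})$. This is far above the first level.

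Part (b) proves the scaling $\overline{E_1}\sim L^{-d}$, up to constant factors. In \cite{ZAH} it was observed numerically and argued for large $h$ and, by assuming independent droplets, near $h_c$. Since it holds for every $h>0$, the energy gap seen there at $h=1$ must close in larger samples. Part (c) concerns the peak of $\overline{v_1}$ near $h_c$, which appeared in \cite{ZAH} to grow with $L$: its height stays bounded. Discarding global flips, as was done there, does not change this, because by (c) their probability is at most $C/N$.

\section{Extreme-value and counting arguments for the lowest excitations}
\label{s:proofs}

We bound in turn the threshold, the sizes of the subsystems, and the number of blocks. The two theorems then follow.

\subsection{The threshold}

For $i\in X$, put $e_i=2\,|h_i+\sum_jJ_{ij}|$ if every neighbour $j$ of $i$ has $h_j>(\Delta+1)J$, and $e_i=\infty$ otherwise. In the first case all these neighbours point up in the ground state, and $E(\{i\})=e_i$. So $E(\{i\})\le e_i$ always.

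The $e_i$ are independent, since they involve disjoint sets of fields. The Gaussian density is bounded below on bounded intervals, so $\Prob(e_i\le t)\ge ct$ for $0<t\le J$. The number $n(t)$ of sites $i\in X$ with $e_i\le t$ is therefore a sum of independent indicators, with mean at least $c_0Nt$ for a constant $c_0>0$. This gives
\begin{equation}
\Prob(E_1>t)\le\Prob\bigl(n(t)=0\bigr)\le e^{-c_0Nt}
\label{eq:tail}
\end{equation}
and, by Chernoff's bound, $\Prob(n(t)<c_0Nt/2)\le e^{-c_0Nt/8}$.

Take $t=80(m+\ln N)/(c_0N)$, which is below $J$ for large $N$. With probability at least $1-N^{-10}$ we have $n(t)\ge m$, and hence $\delta\le mt$. Since $\tau\le\max(2\delta,J/N)$,
\begin{equation}
\Prob(\tau>\tau_*)\le N^{-10},\qquad \tau_*=\frac{C\,m(m+\ln N)}{N}\le C'N^{2/13-1}.
\label{eq:thr}
\end{equation}

Let $\mathcal T$ be the set of numbers $2^jJ/N\le\tau_*$, $j\ge0$. On the event $\tau\le\tau_*$, any nonnegative cost evaluated at the random threshold is at most the sum of its values at the fixed thresholds in $\mathcal T$. In the next two subsections we may therefore take $\tau$ to be a fixed number.

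\subsection{The sizes of the subsystems}

Let $Z_I^+$ and $Z_I^-$ be the sets found at the interval $I$ in the two recursions of Step 2, taken to be empty if the interval is not reached. Put
\[
Y=\sum_I\bigl(|Z_I^+|+|Z_I^-|\bigr).
\]
Apart from the two initial calls, the subsystems of Step 2 have total size at most $2Y$.

The difficulty is that a tiny change of the fields can reverse a huge cluster, in the ordered phase or at criticality. We control this without any information on the phase. The argument is a nonlinear version of the one behind the Schwartz--Soffer inequality \cite{SS}, applied to many disjoint perturbations at once.

\begin{lemma}
\label{l:size}
If $N\tau^2\le h^2$, then $\overline Y\le(1+\lceil\log_2N\rceil)\,\tau N^{3/2}/h$.
\end{lemma}

\begin{proof}
Let $\one_I$ be the indicator of $I$. Almost surely, the fields $\hv$ and $\hv-\frac\tau2\one_I$ have unique ground states $s^0$ and $s^I$. By (\ref{eq:sub}) and the minimality of $s^0$, we have $H(s^I\wedge s^0)\le H(s^I)$. The added term $\frac\tau2\sum_{i\in I}s_i$ is also no larger for $s^I\wedge s^0$ than for $s^I$. By uniqueness, $s^I\le s^0$.

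For $A\subseteq V_+$, reversing $A$ changes the energy of the shifted sample by $F_I(A)$. Hence the set $\hat Z$ on which $s^I$ and $s^0$ differ is the unique minimizer of $F_I$ among all subsets of $V_+$. The set $Z=Z_I^+$ minimizes $F_I$ among the subsets of some $W\subseteq V_+$, so $F_I(Z)\le F_I(Z\cap\hat Z)$. Inequality (\ref{eq:sub1}) holds also for $F_I$ and gives $F_I(Z\cup\hat Z)\le F_I(\hat Z)$. Thus $Z\subseteq\hat Z$. In terms of the total ground-state magnetization $M$,
\begin{equation}
2\,|Z_I^+|\le M(\hv)-M\bigl(\hv-\tfrac\tau2\one_I\bigr).
\label{eq:mag}
\end{equation}

Let $R_I$ be the ratio of the probability density of $\hv-\frac\tau2\one_I$ to that of $\hv$. It depends only on the fields in $I$, has mean one, and has variance
\[
e^{\tau^2|I|/4h^2}-1\le\frac{\tau^2|I|}{2h^2}.
\]
The intervals at one depth of the recursion are disjoint, so their $R_I$ are independent. We sum (\ref{eq:mag}) over these intervals and use the Cauchy--Schwarz inequality with $|M|\le N$:
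\[
2\sum_I\overline{|Z_I^+|}\le\overline{M\sum_I(1-R_I)}
\le N\Bigl(\sum_I\frac{\tau^2|I|}{2h^2}\Bigr)^{1/2}\le\frac{\tau N^{3/2}}{\sqrt2\,h}.
\]
The same bound holds for $Z_I^-$, with the opposite shift. There are at most $1+\lceil\log_2N\rceil$ depths.
\end{proof}

\subsection{The number of blocks}

We want to show that $r$ different blocks require $r$ independent coincidences among the fields. This is not automatic, since $r$ sets can distinguish as many as $2^r$ classes of sites. It is a consequence of the ferromagnetic couplings.

\begin{lemma}
\label{l:span}
For every realization, the indicator of each block is a linear combination of indicators of low sets.
\end{lemma}

\begin{proof}
Fix a domain and list its low subsets $A_0=\emptyset,A_1,A_2,\dots$ by increasing energy, breaking ties by increasing cardinality. Add to the domain a dummy site that belongs to none of them. The sets $A_0,\dots,A_n$ divide the enlarged domain into cells of sites with identical membership. A set \emph{splits} a cell if it contains some but not all of its sites.

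We claim that $A=A_{n+1}$ splits at most one cell. Suppose that it splits two cells $K$ and $K'$. Some $B$ among $A_0,\dots,A_n$ contains one of them, say $K$, and is disjoint from the other. Then $A\cap B$ splits $K$ and $A\cup B$ splits $K'$, so neither of these sets is among $A_0,\dots,A_n$. Therefore $E(A\cup B)\ge E(A)$. Moreover $A\cap B$ is a proper subset of $A$, because $A$ meets $K'$, so the tie rule gives $E(A\cap B)>E(A)$. Since $E(B)\le E(A)$, this contradicts (\ref{eq:sub1}).

Let $\mathcal L_n$ be the space of functions that are constant on the cells and vanish at the dummy site. If $A_{n+1}$ splits no cell, then $\one_{A_{n+1}}\in\mathcal L_n=\mathcal L_{n+1}$. If it splits one cell, the dimension grows by one and $\one_{A_{n+1}}\in\mathcal L_{n+1}\setminus\mathcal L_n$. By induction, $\mathcal L_n$ is spanned by $\one_{A_0},\dots,\one_{A_n}$. At the end of the list, the cells other than that of the dummy site are the blocks of the domain, by (\ref{eq:sub2}).
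\end{proof}

The next step follows the isolation arguments of smoothed analysis \cite{BV,RT}. It plays the role that Minami's estimate \cite{Minami} has for random Schr\"odinger operators.

\begin{lemma}
\label{l:count}
For any $\tau>0$, the probability that $r$ given sites lie in $r$ different blocks is at most $2^{r^2}(\tau/h)^r$.
\end{lemma}

\begin{proof}
Let $Q$ be the set of these sites, and suppose that they lie in different blocks. By Lemma~\ref{l:span}, there are $r$ low sets whose indicators, restricted to $Q$, are linearly independent. Let $\sigma^0,\sigma^1,\dots,\sigma^r\in\{\pm1\}^Q$ be the restrictions to $Q$ of the ground state and of these $r$ states. The matrix with rows $\sigma^u-\sigma^0$ is nonsingular and has entries $0$ and $\pm2$. Its determinant thus has modulus at least $2^r$.

The minimum of $H$ over the configurations equal to $\sigma$ on $Q$ has the form $\gamma(\sigma)-\hv_Q\cdot\sigma$, where $\gamma$ depends only on the fields outside $Q$. The patterns just found satisfy
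\begin{equation}
0\le\gamma(\sigma^u)-\gamma(\sigma^0)-\hv_Q\cdot(\sigma^u-\sigma^0)<\tau,\qquad u=1,\dots,r .
\label{eq:window}
\end{equation}
Now fix any tuple of patterns with a nonsingular matrix, and condition on the fields outside $Q$. Then (\ref{eq:window}) confines $\hv_Q$ to a parallelepiped of volume at most $(\tau/2)^r$. The density of $\hv_Q$ is at most $h^{-r}$. A union bound over at most $2^{r(r+1)}$ tuples completes the proof.
\end{proof}

Summing over all sets of $r$ sites gives $\overline{\binom br}\le2^{r^2}(N\tau/h)^r$. Since $b^r\le(2r)^r+2^rr!\binom br$, we obtain
\begin{equation}
\overline{b^{\,r}}\le C_r\,(N\tau)^r\qquad\text{for }\tau\ge J/N .
\label{eq:moments}
\end{equation}
Summing the case $r=2$ over the at most $\Delta N/2$ bonds gives
\begin{equation}
\Prob(\text{contact})\le8\Delta N\tau^2/h^2 .
\label{eq:contact}
\end{equation}

\subsection{The running time}

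We now prove Theorem~\ref{t:time}. Exactness was shown in Sec.~\ref{s:algo}. Step 1 and the two initial calls of Step 2 take time $2T(N)+O(N)$ on average, by (\ref{eq:two}) and linear-time selection of the $m$ smallest energies. By (\ref{eq:thr}), Lemma~\ref{l:size} applies to every $\tau\in\mathcal T$. We also have the deterministic bounds $Y\le2N^2$ and $b\le N$.

For $k=2$ we have $\sum_{\tau\in\mathcal T}\tau\le2\tau_*\le C(\ln N)/N$. Lemma~\ref{l:size} and (\ref{eq:thr}) then bound the average of $2Y$ at the random threshold by $C\sqrt N\ln^2N$. This is the last assertion of the theorem.

For general $k$, consider first the remaining work in Steps 2 and 3. If $i$ lies in the block $K$, then $K\subseteq D_i$, because $D_i$ is low and contains $i$. Hence
\[
|U|^2\le b\sum_K|K|^2\le b\sum_{i\in U}|D_i|\le bY .
\]
The subsystems in Step 3 thus have total size at most $2b|U|^2\le2b^2Y$. A call on $n$ spins, with its preparation, costs at most $CnT(N)/N$. The remaining work, including the construction of the block system and the sorting of the blocks, is therefore at most
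\begin{equation}
C\,(1+b^2)\,Y\,T(N)/N .
\label{eq:rest}
\end{equation}
This never exceeds $CN^6$. So it is $O(k)$ if $k\ge N^6$, and the event $\tau>\tau_*$ contributes $O(1)$ to its average.

If $k<N^6$, then $N\tau_*\le C\ln^2N$. For each $\tau\in\mathcal T$, we distinguish whether or not $b$ exceeds $N^{\varepsilon/4}$:
\[
\overline{(1+b^2)Y}\le2N^{\varepsilon/2}\,\overline Y+4N^4\,\Prob(b>N^{\varepsilon/4}).
\]
Lemma~\ref{l:size} gives $\overline Y\le C\sqrt N\ln^3N$. The last term is bounded by a constant $C_\varepsilon$, by Markov's inequality and (\ref{eq:moments}) with $r\ge20/\varepsilon$. Summing over the $O(\ln N)$ elements of $\mathcal T$, we find that (\ref{eq:rest}) has average at most $C_\varepsilon N^{-1/2+\varepsilon}\,T(N)$.

Step 4 costs $O(k)$ without a contact and $O(kb^4)$ with one. For $\tau\in\mathcal T$, H\"older's inequality together with (\ref{eq:moments}) and (\ref{eq:contact}) gives
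\[
\overline{b^4\,\one_{\text{contact}}}\le\bigl(\overline{b^{52}}\bigr)^{1/13}\,\Prob(\text{contact})^{12/13}
\le C\,(N\tau)^4\,(N\tau^2)^{12/13}.
\]
The sum over $\mathcal T$ is geometric. By (\ref{eq:thr}) it is at most $CN^{8/13}N^{-108/169}=CN^{-4/169}$. The event $\tau>\tau_*$ contributes at most $N^4N^{-10}$. Thus Step 4 takes average time $O(k)$, and Theorem~\ref{t:time} is proved.

\subsection{Energy and volume of the excitations}

We turn to Theorem~\ref{t:statics}. Every low set is a union of blocks, and without a contact the energies of the blocks add. So part (a) is (\ref{eq:contact}).

If $E_1<t$, some site is soft at threshold $t$. Lemma~\ref{l:count} with $r=1$ gives $\Prob(E_1<t)\le2Nt/h$, and the choice $t=h/(4N)$ yields $\overline{E_1}\ge h/(8N)$. The upper tail is (\ref{eq:tail}). Since $E_1\le E(\{1\})\le2(\Delta J+|h_1|)$ has a bounded second moment,
\[
\overline{E_1}\le\int_0^Je^{-c_0Nt}\,dt+Ce^{-c_0NJ/2}\le C/N .
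\]
This proves (b).

For (c), fix a site $i$. In the notation of Lemma~\ref{l:count} with $Q=\{i\}$, we have $\phi_i=|\gamma(+1)-\gamma(-1)-2h_i|$. Given the other fields, the probability of $\phi_i\le t$ is therefore at most $t/h$.

Let $\delta_i$ be the minimum of the $e_x$, $x\in X$, after omitting any $x$ equal or adjacent to $i$. At most one $x$ is omitted. Hence $\delta_i$ is independent of $h_i$, is at least $E_1$, and satisfies $\Prob(\delta_i>t)\le e^{-cNt}$ for $t\le J$. If $i$ is reversed in the FES, then $\phi_i=E_1\le\delta_i$. This has probability at most
\[
\frac1h\,\overline{\min(\delta_i,J)}+\Prob(\delta_i>J)\le\frac CN .
\]
Summing over $i$ proves (c).

\subsection{Rounded fields}
\label{s:round}

Fast flow algorithms require integer capacities. Let $J_{ij}=J$, and round the fields to multiples of $\eta=J/N^3$. The algorithm is exact for the rounded sample, because Sec.~\ref{s:algo} and Lemma~\ref{l:span} allow ties. The three probabilistic estimates change only by constant factors, as follows.

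First, $E(\{i\})\le e_i+2\eta$, which leaves (\ref{eq:thr}) intact.

Second, the proof of Lemma~\ref{l:size} still shows that $Z_I^+$ lies in some minimizer of $F_I$ over the subsets of $V_+$, and that this minimizer is a ground state of the shifted rounded sample. Ground states increase with the fields, by the argument used for $s^I\le s^0$. So (\ref{eq:mag}) becomes
\[
2|Z_I^+|\le M(\hv+\eta\one_V)-M\bigl(\hv-\eta\one_V-\tfrac\tau2\one_I\bigr).
\]
We apply the previous calculation to the fields $\hv-\eta\one_V$. The same density-ratio bound shows that the extra term $M(\hv+\eta\one_V)-M(\hv-\eta\one_V)$ has average at most $C\eta N^{3/2}$. Over all intervals it adds only $O(N^{-1/2})$ to $\overline Y$. The sets $Z_I^-$ are treated symmetrically.

Third, rounding changes any energy difference by at most $2N\eta\le\tau$, so the width of the window in (\ref{eq:window}) is at most tripled.

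Theorem~\ref{t:time} therefore holds for rounded fields. Before each call, fields exceeding $(\Delta+1)J$ in modulus can be truncated without changing the ground states. All capacities are then integer multiples of $\eta/2$, bounded by a polynomial in $N$. A maximum flow on $O(n)$ edges with such capacities can be computed deterministically in time $nN^{o(1)}$ \cite{vdB}. This gives the average running time $N^{1+o(1)}+O(k)$ stated in Sec.~\ref{s:results}.

\section{Summary and discussion}

We have shown that the $k$ lowest states of the Gaussian RFIM can be obtained exactly from two full-size ground-state calculations, a set of subproblems of negligible average cost, and constant average time per state. This holds for $k$ up to $\exp(N^{1/13})$ and with any ground-state solver. The proofs use only the sign of the couplings, the bounded degree, and the independent Gaussian fields. They therefore apply at the critical point as they do elsewhere. The same estimates show that the lowest excitations form independent two-level systems, that the first level lies at an energy of order $L^{-d}$, and that its average volume is bounded.

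The running time is a disorder average, so it does not supersede the worst-case bound of \cite{FLSW} for arbitrary networks. We have not optimized the constants or the exponent $1/13$. The constant $c_0$ becomes very small as $h\to0$, and at weak disorder the asymptotic regime sets in only for very large samples. We report no simulations.

It would be interesting to measure how quickly the cost approaches that of two ground states near $h_c$, and to use the algorithm to follow the crossing of the curves $\overline{E_1}L^3$ found in \cite{ZAH} to larger sizes. Theorem~\ref{t:statics} confines these curves between positive constants, but it does not locate their crossing. Another open question is whether constant average time per state remains possible at energies above $N^{-1/2}$, where contacts between blocks can no longer be excluded.

\end{document}
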